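\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[hmargin=2.2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Coarse embeddings and Strebel's theorem]{Coarse embeddings into Poincar\'e duality groups,\\ and Strebel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a countable group $G$ of finite homological dimension has a coarse embedding into a Poincar\'e duality group of dimension $n\geq 2$, and that this embedding is not a coarse equivalence. Li proved that $\cd G<n$ if $G$ is of type $FP_\infty$, and asked whether this hypothesis can be dropped. We show that it cannot. However, it can be weakened to $FP_{n-1}$. It can even be weakened to finite generation if $G$ has a subgroup $S$ with $\cd S=\hd S=\hd G$. We also prove that every group of type $FP_{n-1}$ which coarsely embeds into an $n$-dimensional Poincar\'e duality group is of type $FP_\infty$. These results hold over arbitrary commutative rings.
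\end{abstract}

\maketitle

\section{Introduction}

An infinite-sheeted connected cover of a closed $n$-manifold has the homotopy type of a complex of dimension less than $n$. Strebel \cite{Str} found the algebraic counterpart: a subgroup of infinite index in an $n$-dimensional Poincar\'e duality group has cohomological dimension less than $n$. In geometric group theory, subgroups are replaced by coarse embeddings, and infinite index corresponds to the embedding not being a coarse equivalence. Sauer \cite{Sau} showed that finite cohomological dimension is monotone under coarse embeddings. This leads to the question whether Strebel's theorem has a coarse version as well.

Li \cite{Li} proved that coarse embeddings induce isomorphisms in group (co)homology for a large class of coefficients, and derived the following rigidity result \cite[Corollary~4.49]{Li}. Let $H$ be an $n$-dimensional Poincar\'e duality group over a commutative ring $R$, let $\varphi\colon G\to H$ be a coarse embedding which is not a coarse equivalence, and assume $\hd_R G<\infty$. Then $\hd_R G<n$, and if $G$ is of type $FP_\infty$, then $\cd_R G<n$. He asked whether the last inequality holds without any finiteness condition \cite[Question~4.50]{Li}.

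We answer this question and extend the rigidity result. Throughout, groups are countable, $R$ is a non-zero commutative ring with unit, and $n\geq 2$. The answer to the question is negative, already for abelian groups.

\begin{theorem*}[Theorem~\ref{T:counter}]
The group $G=\Z^{n-2}\times\Z[\frac12]$ has a coarse embedding into $\Z^n$ which is not a coarse equivalence, although $\cd_R G=n$.
\end{theorem*}

This group is not finitely generated. Our main result concerns finitely generated groups.

\begin{theorem*}[Corollary~\ref{C:main}]
Let $H$ be an $n$-dimensional Poincar\'e duality group over $R$, and let $\varphi\colon G\to H$ be a coarse embedding which is not a coarse equivalence. Assume $\hd_R G<\infty$. Then $\cd_R G<n$ in each of the following cases:
\begin{enumerate}
\item[(i)] $G$ is of type $FP_{n-1}$ over $R$;
\item[(ii)] $G$ is finitely generated and has a subgroup $S$ with $\cd_R S=\hd_R S=\hd_R G$.
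\end{enumerate}
\end{theorem*}

Case (ii) involves no higher finiteness condition on $G$ or $S$. It covers, for instance, all finitely generated $G$ containing $\Z^{n-1}$. The counterexample above contains $\Z^{n-1}$, so finite generation is needed in (ii). Case (i) follows from a coherence theorem in which nothing is assumed about the dimension of $G$.

\begin{theorem*}[Theorem~\ref{T:FP}]
A group of type $FP_{n-1}$ over $R$ which coarsely embeds into an $n$-dimensional Poincar\'e duality group over $R$ is of type $FP_\infty$ over $R$.
\end{theorem*}

For example, a finitely presented group which coarsely embeds into the fundamental group of a closed aspherical $3$-manifold is of type $FP_\infty$. Here finite generation would not suffice (Example~\ref{E:Sol}). We have not been able to decide whether the coarse Strebel theorem holds for \emph{all} finitely generated groups when $n\geq3$; see Question~\ref{Q:fg}.

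Our starting point is coarse Alexander duality, due to Kapovich and Kleiner \cite{KK} and developed over general rings by Margolis \cite{Mar}. It relates $(n-1)$-cycles in $G$ to complementary components of neighbourhoods of $\varphi(G)$, which we call holes. The dimension drops precisely when, at each scale, the holes of finite depth have uniformly bounded depth. For a subgroup this is clear, since there are only finitely many orbits of holes. For a coarse embedding, $G$ does not act on the holes, but it does act on cycles. We translate the boundary of a very deep hole to a fixed place, push it off a ball using the finitely many holes found there, and translate it back (Proposition~\ref{P:key}). This uses the idea, familiar from planar graphs, that the boundary of a face has the rest of the graph on one side.

For $n=2$, the coherence theorem is closely related to the work of MacManus \cite{Mac} on groups quasi-isometric to planar graphs, and we claim no novelty when $H$ is a surface group. A different approach to coherence, through $\ell^2$-Betti numbers and under hypotheses on the group ring, is due to Jaikin-Zapirain and Linton \cite{JL}.

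The geometric tools are developed in \S~\ref{S:holes}. In \S~\ref{S:I} we prove the criterion for the dimension to drop and give the counterexample. The positive results are in \S~\ref{S:II}.

\section{Holes of coarse embeddings}\label{S:holes}

\subsection{Preliminaries}

Every group carries a proper left-invariant metric. For a finitely generated group we take a word metric, and connectedness refers to the Cayley graph. We write $N_r(A)$ for the closed $r$-neighbourhood of $A$. All radii are non-negative integers. A map $\varphi$ is a \emph{coarse embedding} if, on any set of pairs $(x,y)$, the distance $d(x,y)$ is bounded exactly when $d(\varphi x,\varphi y)$ is. It is a coarse equivalence if and only if, in addition, some neighbourhood $N_r$ of its image is the whole target.

From now on, $H$ is an $n$-dimensional Poincar\'e duality group over $R$, with $n\geq2$. Thus $H$ is of type $FP$ over $R$, $H^k(H,RH)=0$ for $k\neq n$, and $H^n(H,RH)\cong R$ as $R$-modules (see \cite[\S~9]{Bie}). In particular, $H$ is finitely generated. We fix a coarse embedding $\varphi\colon G\to H$, put $Y=\varphi(G)$, and choose a map $\psi\colon H\to G$ with $d(x,\varphi\psi x)=d(x,Y)$ for all $x\in H$. The restriction of $\psi$ to each $N_r(Y)$ is a coarse embedding.

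\begin{definition}
Let $\emptyset\neq Z\subseteq H$. An $r$-hole of $Z$ is a connected component of $H\setminus N_r(Z)$. The depth of $x\in H$ is $d(x,Z)$, and the depth of a hole is the supremum of the depths of its points. A hole is shallow if its depth is finite, and deep otherwise. When $Z$ is not mentioned, $Z=Y$.
\end{definition}

Let $W$ be an $R$-module, and let $C(H,W)$ be the module of all functions $H\to W$. The \emph{jump set} $J(f)$ of $f\in C(H,W)$ consists of those $x$ which have a neighbour $x'$ with $f(x')\neq f(x)$. If $J(f)\subseteq N_r(Z)$, then $f$ is constant on each $r$-hole of $Z$. Conversely, if $f$ is constant on each $r$-hole of $Z$, then $J(f)\subseteq N_{r+1}(Z)$.

We need the following results from \cite{Li}. That paper uses right-invariant metrics, and inversion translates between the two conventions.

\begin{theorem}[{\cite[Theorem~4.38, Corollaries~4.47 and~4.49 and their proofs]{Li}}]\label{T:Li}\leavevmode
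\begin{enumerate}
\item[(i)] $H^*(G,RG\otimes_RW)\cong H^*(H,\Lambda_W)$. Here $\Lambda_W$ consists of the functions $H\to W$ whose support meets every $N_r(Y)$ in a finite set, and $H$ acts by right translation.
\item[(ii)] If $\varphi$ is a coarse equivalence, then $G$ is of type $FP_\infty$ over $R$.
\item[(iii)] Suppose that $\varphi$ is not a coarse equivalence. Then $H_k(G,L)=0$ for $k\geq n$ whenever $L$ is $C(G,W)$ or a direct product of copies of $RG$. If $\hd_RG<\infty$, then $\hd_RG<n$.
\end{enumerate}
\end{theorem}

\subsection{From functions to chains and back}

For a group $\Gamma$, let $B_k(\Gamma)=R[\Gamma^{k+1}]$ be the standard free resolution of $R$. Let $C_k(\Gamma,W)$ consist of the possibly infinite sums $c=\sum a_\sigma\sigma$, with $\sigma\in\Gamma^{k+1}$ and $a_\sigma\in W$, in which the tuples that occur have bounded diameter. We write $\size c$ for the least such bound and $|c|\subseteq\Gamma$ for the set of their vertices.

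A map $\theta$ whose restriction to $|c|$ is a coarse embedding sends $c$ to a chain $\theta c$, and $\partial\theta c=\theta\partial c$. If $\theta\colon\Gamma\to\Gamma$ moves the points of $|c|$ by a bounded distance, then
\begin{equation}\label{prism}
\theta c-c=\partial\Pi c+\Pi\partial c,\qquad\text{where }\ \Pi(x_0,\dots,x_k)=\sum_{i}(-1)^i(x_0,\dots,x_i,\theta x_i,\dots,\theta x_k).
\end{equation}

For a left $R\Gamma$-module $P$, put $\widehat P=C(\Gamma,W)\otimes_{R\Gamma}P$, where $(f\gamma)(x)=f(x\gamma^{-1})$. If $P$ is free with basis $(e_i)$, then $\widehat P$ consists of the formal sums $\sum a_{x,i}\,xe_i$ in which only finitely many indices $i$ occur. In particular, $\widehat{B_k(\Gamma)}=C_k(\Gamma,W)$. A homomorphism of free modules induces a map on these sums. When $i$ is confined to a finite set, the indices in the image are confined to a finite set too, and the position $x$ changes by a bounded distance. All support estimates in the next lemma come from this observation.

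\begin{lemma}\label{L:duality}
There are a non-decreasing function $\kappa$ and linear maps
\[
[\,\cdot\,]\colon C(H,W)\to C_n(H,W),\qquad \deg\colon C_n(H,W)\to C(H,W),\qquad \eta\colon C_k(H,W)\to C_{k+1}(H,W)
\]
with the following properties.
\begin{enumerate}
\item[(a)] $\size[f]\leq\kappa(0)$, $|[f]|\subseteq N_{\kappa(0)}(\supp f)$ and $|\partial[f]|\subseteq N_{\kappa(0)}(J(f))$. Moreover, $\deg[f]=f$ outside $N_{\kappa(0)}(J(f))$.
\item[(b)] $\deg\circ\,\partial=0$, $\supp(\deg w)\subseteq N_{\kappa(\size w)}(|w|)$ and $J(\deg w)\subseteq N_{\kappa(\size\partial w)}(|\partial w|)$.
\item[(c)] $w-[\deg w]=\partial\eta w+\eta\partial w$. Moreover, $\size\eta c\leq\kappa(\size c)$ and $|\eta c|\subseteq N_{\kappa(\size c)}(|c|)$ for $c$ of degree at most $n$.
\item[(d)] For every cycle $z\in C_{n-1}(H,W)$ there is $F\in C(H,W)$ with $J(F)\subseteq N_{\kappa(\size z)}(|z|)$ and $z-\partial[F]=\partial\eta z$.
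\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the generating set of $H$. As $n\geq2$, there is a resolution of $R$ of length $n$ by finitely generated projective $RH$-modules which ends in $RH^\Sigma\to RH$, $e_s\mapsto s-1$. Its dual is a resolution of the right module $H^n(H,RH)\cong R$, on which $H$ acts by a character $u\colon H\to R^\times$. Turn right modules into left modules by means of the anti-automorphism $h\mapsto u(h)h^{-1}$ of $RH$. We obtain a projective resolution $Q_*$ of the trivial module with $Q_{n+1}=0$, $Q_n=RH$, $Q_{n-1}=RH^\Sigma$, and $\partial a=(a(u(s)s^{-1}-1))_{s\in\Sigma}$ for $a\in Q_n$.

Identify $\sum a(x)x\in\widehat Q_n$ with the function $f=ua$. Then the $(x,s)$-coordinate of $\partial f$ is $u(x)^{-1}(f(xs)-f(x))$. So $\partial f$ is supported precisely on the edges along which $f$ jumps.

Choose $RH$-linear chain maps $\alpha\colon Q_*\to B_*(H)$ and $\beta\colon B_*(H)\to Q_*$ lifting the identity of $R$, together with homotopies $1-\alpha\beta=\partial\eta+\eta\partial$ and $1-\beta\alpha=\partial\eta'+\eta'\partial$. Put $[f]=\alpha f$ and $\deg w=\beta w$. Since $Q_{n+1}=0$, we have $\deg\circ\,\partial=0$ and $f-\deg[f]=\eta'\partial f$. Together with $\partial[f]=\alpha\partial f$ and $\partial(\deg w)=\beta\partial w$, this gives (a), (b) and (c).

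By Poincar\'e duality, $H_{n-1}(\widehat Q_*)=H_{n-1}(H,C(H,W))$ is the first cohomology of a co-induced module, so it vanishes. In (d), we may therefore choose $F$ with $\partial F=\beta z$.
\end{proof}

\subsection{Translating functions}

We call a function $f\colon H\to R$ \emph{shallow} if its support lies in $N_D(Y)$ for some $D$. For $g\in G$ and shallow $f$, we set
\[
\theta_g(x)=\varphi(g\psi(x)),\qquad g*f=\deg(\theta_g[f]).
\]
The map $f\mapsto g*f$ is linear. The point of the next lemma is that the estimates involving $J(f)$ do not depend on $D$.

\begin{lemma}\label{L:transport}
There are functions $\rho(r)\geq r$ and $\tau(r,t)$ such that the following holds for all $g\in G$, all $T\subseteq G$ and all shallow $f$.
\begin{enumerate}
\item[(i)] Let $E$ stand for either $\supp$ or $J$. If $E(f)\subseteq N_r(Y)$, then $E(g*f)\subseteq N_{\rho(r)}(Y)$. If moreover $E(f)$ misses $N_{\tau(r,t)}(\varphi T)$, then $E(g*f)$ misses $N_t(\varphi(gT))$.
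\item[(ii)] If $J(f)\subseteq N_r(Y)$, then $e*f$ and $g^{-1}*(g*f)$ agree with $f$ outside $N_{\rho(r)}(J(f))$.
\end{enumerate}
In particular, $g*f$ is shallow.
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $r$, independently of $f$ and $g$. Since $G$ acts on itself by isometries, the maps $\theta_g$ are coarse embeddings on each neighbourhood of $Y$, uniformly in $g$.

(i) Let $c=[f]$ if $E=\supp$, and $c=\partial[f]$ if $E=J$. By Lemma~\ref{L:duality}~(a), $c$ has bounded size and lies within bounded distance of $E(f)$, hence of $Y$. So $\theta_gc$ has bounded size. By Lemma~\ref{L:duality}~(b), $E(g*f)$ lies within bounded distance of $\theta_g(|c|)\subseteq Y$. This is the first claim.

Now suppose that $E(g*f)$ meets $N_t(\varphi(ga))$ for some $a\in T$. Then there is $x\in|c|$ for which $d(\theta_gx,\varphi(ga))$ is bounded in terms of $r$ and $t$. The same is then true of $d(\psi x,a)$, of $d(x,\varphi a)$ and of $d(E(f),\varphi a)$. This defines $\tau(r,t)$.

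(ii) Let $\theta$ be $\theta_e$ or $\theta_{g^{-1}}\theta_g$. On each $N_D(Y)$, the displacement of $\theta$ is at most a constant depending only on $D$. By \eqref{prism},
\[
\deg\theta[f]-\deg[f]=\deg\Pi\partial[f].
\]
The chain $\Pi\partial[f]$ has bounded size and lies within bounded distance of $J(f)$. Hence $\deg\theta[f]=f$ outside a bounded neighbourhood of $J(f)$. This settles the case of $e*f$.

Next, take $w=\theta_g[f]$ in Lemma~\ref{L:duality}~(c). All chains in that identity lie in some $N_D(Y)$, so we may apply $\deg\circ\,\theta_{g^{-1}}$ to it. We get
\[
\deg\theta_{g^{-1}}\theta_g[f]-g^{-1}*(g*f)=\deg\big(\theta_{g^{-1}}\eta\,\theta_g\partial[f]\big).
\]
The chain on the right again has bounded size and lies within bounded distance of $J(f)$.
\end{proof}

\subsection{Pushing the boundary of a hole off a ball}

In this subsection, $G$ is finitely generated, and $\lambda\geq1$ is an integer Lipschitz constant for $\varphi$. If $T\subseteq G$ is connected and $t\geq\lambda$, then $N_t(\varphi T)$ is connected.

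\begin{definition}
A connected set $T\subseteq G$ is $t$-free for $f\colon H\to R$ if $f$ vanishes on $N_t(\varphi T)$, and also on arbitrarily large balls centred in $\varphi T$.
\end{definition}

\begin{lemma}\label{L:free}
Let $f$ be shallow with $J(f)\subseteq N_r(Y)$, and let $t\geq\lambda$. If $T$ is $(\tau(r,t)+1)$-free for $f$, then $gT$ is $t$-free for $g*f$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:transport}~(i) for $E=J$, the function $g*f$ has no jumps in the connected set $N_t(\varphi(gT))$, so it is constant there. Now apply Lemma~\ref{L:transport}~(i) for $E=\supp$ to one-point subsets of $T$. It shows that $g*f$ vanishes on arbitrarily large balls centred in $\varphi(gT)$. In particular, the constant is $0$.
\end{proof}

Both of our positive results rest on the following proposition.

\begin{proposition}\label{P:key}
For every $r$ there are $r_1,t\geq\max(r+1,\lambda)$ such that, for every $L$, there is $d$ with the following property. Given a shallow $r$-hole $U$ and an element $o\in G$, there is a shallow function $f'$ such that
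\begin{enumerate}
\item[(1)] $f'=1_U$ outside $N_d(Y)$;
\item[(2)] $J(f')\subseteq N_{r_1}(Y)$;
\item[(3)] $f'$ is constant on the ball $N_L(\varphi o)$;
\item[(4)] every set which is $t$-free for $1_U$ is $(r_1+1)$-free for $f'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r'=\rho(r+1)$ and $r_1=\max(\rho(r'+1),\lambda)$. Choose $t'\geq\lambda$ with $t'>\tau(r'+1,r_1+1)$, and then $t\geq\max(r+1,\lambda)$ with $t>\tau(r+1,t')$.

Given $L$, let $B$ be the ball of radius $\tau(r'+1,L)+1$ around $\varphi(e)$. It meets only finitely many $r'$-holes. So there is $d'$ such that $N_{d'}(Y)$ contains $B$ and all shallow $r'$-holes which meet $B$. Note that $d'$ depends neither on $U$ nor on $o$.

Let $f_1=o^{-1}*1_U$. This function is shallow and $J(f_1)\subseteq N_{r'}(Y)$. Hence it is constant on each $r'$-hole, and zero on the deep ones. Let $f_2$ be zero on $B$ and on all $r'$-holes meeting $B$, and equal to $f_1$ elsewhere. Then
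\[
\supp(f_1-f_2)\subseteq N_{d'}(Y),\qquad \supp f_2\subseteq\supp f_1,\qquad J(f_2)\subseteq N_{r'+1}(Y).
\]
We set $f'=o*f_2$. Lemma~\ref{L:transport}~(i) gives (2). It also gives (3), because $J(f_2)$ misses $N_{\tau(r'+1,L)}(\varphi e)$. For (1), write
\[
f'-1_U=o*(f_2-f_1)+\big(o*(o^{-1}*1_U)-1_U\big).
\]
By Lemma~\ref{L:transport}, the right-hand side is supported in $N_d(Y)$ for $d=\max(\rho(d'),\,r'+r+1)$.

Finally, let $T$ be $t$-free for $1_U$. By Lemma~\ref{L:free}, $o^{-1}T$ is $t'$-free for $f_1$, hence for $f_2$. A second application of Lemma~\ref{L:free} gives (4).
\end{proof}

\section{Applications to cohomological dimension I}\label{S:I}

\subsection{A criterion for the dimension to drop}

In this section, $G$ need not be finitely generated.

\begin{proposition}\label{P:crit}
Suppose that $\varphi$ is not a coarse equivalence. The following are equivalent:
\begin{enumerate}
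\item[(a)] $H^n(G,RG\otimes_RW)=0$ for every $R$-module $W$.
\item[(b)] $H^n(G,RG)=0$.
\item[(c)] For every $r$, the depths of the shallow $r$-holes are bounded.
\item[(d)] For every sufficiently large $r$, the depths of the shallow $r$-holes are bounded.
\end{enumerate}
If $\hd_RG<\infty$, these conditions are also equivalent to $\cd_RG<n$.
\end{proposition}

\begin{proof}
Multiplication by the character $u$ preserves $\Lambda_W$. So Theorem~\ref{T:Li}~(i) and Poincar\'e duality identify $H^n(G,RG\otimes_RW)$ with the coinvariants of $\Lambda_W$. Call a possibly infinite $1$-chain in the Cayley graph of $H$ \emph{admissible} if it involves only finitely many edges in each $N_r(Y)$. The coinvariants vanish if and only if every $f\in\Lambda_W$ is the boundary of an admissible chain with coefficients in $W$.

The implications (a) $\Rightarrow$ (b) and (c) $\Rightarrow$ (d) are trivial.

(b) $\Rightarrow$ (c): Suppose that $U_1,U_2,\dots$ are distinct shallow $r$-holes and that the depths of points $x_j\in U_j$ tend to infinity. The indicator function of $\{x_1,x_2,\dots\}$ lies in $\Lambda_R$, so it equals $\partial b$ for an admissible chain $b$. As $U_j$ is shallow, only finitely many edges of $b$ meet $U_j$. The sum of $\partial b$ over $U_j$ is $1$, so $b$ involves an edge with exactly one end in $U_j$. These edges are distinct for distinct $j$ and lie in $N_{r+1}(Y)$. This contradicts admissibility.

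(d) $\Rightarrow$ (a): For large $r$, let $d(r)\geq r$ bound the depths of the shallow $r$-holes. A point of depth greater than $d(r)$ lies in a deep $r$-hole. Inside this hole it can be joined to a point of depth greater than $d(r+1)$. Repeating this, we obtain an infinite path which misses $N_r(Y)$ and along which the depth tends to infinity.

Given $f\in\Lambda_W$, choose such a path $\gamma_x$ starting at each $x\in\supp f$, with $r$ as large as possible. For finitely many $x$ there may be no suitable $r$. We first join these to a point of large depth, which exists because $\varphi$ is not a coarse equivalence. Each $N_r(Y)$ is visited by only finitely many of the paths, and only finitely often by each. Hence $-\sum_xf(x)\gamma_x$ is admissible, and its boundary is $f$.

Finally, let $\hd_RG<\infty$. Since $G$ is countable, $\cd_RG\leq\hd_RG+1\leq n$ by \cite[Theorem~4.6]{Bie} and Theorem~\ref{T:Li}~(iii). Thus $H^n(G,-)$ is right exact, and it vanishes if and only if it vanishes on free modules.
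\end{proof}

\subsection{A counterexample}

The following embedding comes from the fact that $\Z[\frac12]$ is coarsely the product of $\Z$ and a locally finite group (see \cite{BHZ}).

\begin{theorem}\label{T:counter}
The group $G=\Z^{n-2}\times\Z[\frac12]$ has $\hd_RG=n-1$ and $\cd_RG=n$. It has a coarse embedding into $\Z^n$ which is not a coarse equivalence.
\end{theorem}

\begin{proof}
Write $x\in\Z[\frac12]$ as a finite sum $x=\lfloor x\rfloor+\sum_{i\geq1}\varepsilon_i(x)2^{-i}$ with $\varepsilon_i(x)\in\{0,1\}$. Put $\nu(x)=\sum_i\varepsilon_i(x)3^i$. We have $x-y\in2^{-k}\Z$ if and only if $\varepsilon_i(x)=\varepsilon_i(y)$ for all $i>k$. If $j$ is the largest index with $\varepsilon_j(x)\neq\varepsilon_j(y)$, then
\[
3^j/2<|\nu(x)-\nu(y)|<3^{j+1}/2.
\]
So $x-y$ ranges over a finite set if and only if $\lfloor x\rfloor-\lfloor y\rfloor$ and $\nu(x)-\nu(y)$ do. This shows that $\varphi(v,x)=(v,\lfloor x\rfloor,\nu(x))$ is a coarse embedding $G\to\Z^n$.

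Its image is $\Z^{n-1}\times K$, where $K$ is the image of $\nu$. The set $K$ contains $0$ and $3^j$ for all $j\geq1$, but no integer strictly between $3^j/2$ and $3^j$. Hence $\varphi$ is not a coarse equivalence, and there are shallow $0$-holes of arbitrarily large depth. Proposition~\ref{P:crit} yields $H^n(G,RG)\neq0$. On the other hand, $G$ is an increasing union of copies of $\Z^{n-1}$. Therefore $n\leq\cd_RG\leq\hd_RG+1\leq n$.
\end{proof}

\section{Applications to cohomological dimension II}\label{S:II}

In this section, $G$ is finitely generated, and $\lambda$ is a Lipschitz constant for $\varphi$ as before.

\subsection{Groups of type $FP_{n-1}$}

Assume that $G$ is infinite and of type $FP_{n-1}$ over $R$. Let $P_*$ be a free resolution of $R$ over $RG$ with $P_k$ finitely generated for $k\leq n-1$. Choose $RG$-linear chain maps $a\colon P_*\to B_*(G)$ and $b\colon B_*(G)\to P_*$ lifting the identity of $R$, and homotopies
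\[
1-ab=\partial h+h\partial,\qquad 1-ba=\partial h'+h'\partial.
\]
The chains in $a(P_{n-1})$ have size at most some constant $r_0$. We put $r_*=\kappa(\lambda r_0)$. The finiteness condition lets us move the jumps of a function down to this fixed scale.

\begin{lemma}\label{L:scale}
For every $r$ there is $c$ with the following property. Each finitely supported $f\colon H\to R$ with $J(f)\subseteq N_r(Y)$ agrees outside $N_c(J(f))$ with a function $\tilde f$ satisfying $J(\tilde f)\subseteq N_{r_*}(Y)$.
\end{lemma}

\begin{proof}
Let $w=\psi[f]\in B_n(G)$ and $z=\partial w$. Put $\tilde f=\deg\varphi(w-hz)$. The chain $\partial(w-hz)=abz$ has size at most $r_0$, so $J(\tilde f)\subseteq N_{r_*}(Y)$ by Lemma~\ref{L:duality}~(b).

We have $\tilde f=e*f-\deg\varphi(hz)$. Since $z=\psi\partial[f]$, the size of $\varphi(hz)$ and the distance of its vertices from $J(f)$ are bounded in terms of $r$. The claim now follows from Lemma~\ref{L:duality}~(b) and Lemma~\ref{L:transport}~(ii).
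\end{proof}

\begin{lemma}\label{L:finite}
The depths of the finite $r_*$-holes are bounded.
\end{lemma}

\begin{proof}
Let $r_1$ and $t$ be given by Proposition~\ref{P:key} for $r=r_*$, and let $c$ be given by Lemma~\ref{L:scale} for $r=r_1+1$. Put $L=t+\lambda+c+1$. Let $d$ be as in Proposition~\ref{P:key}, enlarged so that $d\geq r_1+1+c$.

Suppose that a finite $r_*$-hole $U$ contains a point $p$ of depth greater than $d$. Let $U'\subseteq U$ be the $r_1$-hole containing $p$. Apply Lemma~\ref{L:scale} to $f=1_{U'}$. Then $\tilde f(p)=1$. As $\tilde f$ is constant on $U$, we obtain
\begin{equation}\label{close}
U\subseteq\supp\tilde f\subseteq N_{c+1}(U').
\end{equation}
The set $A=\{g\in G: d(\varphi g,U)\leq t\}$ is finite. It is non-empty because $U$ contains a point of depth $r_*+1\leq t$. Let $T$ be an infinite component of $G\setminus A$, and let $o\in T$ be adjacent to $A$. Then $T$ is $t$-free for $1_U$, and $U'$ meets $N_L(\varphi o)$ by \eqref{close}.

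Take $f'$ as in Proposition~\ref{P:key}. By (1) and (2), $f'=1$ on $U'$. By (4), $f'(\varphi o)=0$. This contradicts (3).
\end{proof}

\begin{theorem}\label{T:FP}
Let $H$ be an $n$-dimensional Poincar\'e duality group over $R$, $n\geq2$, and let $\varphi\colon G\to H$ be a coarse embedding. If $G$ is of type $FP_{n-1}$ over $R$, then $G$ is of type $FP_\infty$ over $R$. If in addition $\varphi$ is not a coarse equivalence, then $H^n(G,RG)=0$.
\end{theorem}

\begin{proof}
Both claims are clear for finite $G$. By Theorem~\ref{T:Li}~(ii), we may thus assume that $G$ is infinite and that $\varphi$ is not a coarse equivalence.

We first show that $Z=\ker(P_{n-1}\to P_{n-2})$ is finitely generated. Let $y\in Z$ and $z=ay$, and write $z=\partial w$ with $w\in B_n(G)$. The function $f=\deg\varphi w$ has finite support, and $J(f)\subseteq N_{r_*}(Y)$. So $f$ vanishes on all infinite $r_*$-holes. By Lemma~\ref{L:finite}, $\supp f\subseteq N_d(Y)$ for some $d$ independent of $y$. Applying $\partial$ to the identity in Lemma~\ref{L:duality}~(c), we get
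\[
\varphi z=\partial w',\qquad\text{where }\ w'=[f]+\eta\varphi z.
\]
The chain $w'$ is finite. Its size and the depths of its vertices are bounded independently of $y$. Using \eqref{prism} for $\theta=\psi\varphi$, we find $z=\partial(\psi w'-\Pi z)$, and the size of $\psi w'-\Pi z$ is at most a constant $r_2$ independent of $y$.

The chains of size at most $r_2$ form a finitely generated submodule $M$ of $B_n(G)$. As $y=bz+\partial h'y$, we conclude that $Z=b\partial(M)+\partial h'(P_{n-1})$. So $Z$ is finitely generated, and $G$ is of type $FP_n$.

By the Bieri--Eckmann criterion \cite[Proposition~2.3]{Bie}, a finitely generated group is of type $FP_m$ over $R$ if and only if $H_k(G,\prod RG)=0$ for $1\leq k\leq m-1$ and all direct products. We now have this vanishing for $1\leq k\leq n-1$, and Theorem~\ref{T:Li}~(iii) provides it for $k\geq n$. Hence $G$ is of type $FP_\infty$.

Finally, for a resolution $F_*$ by finitely generated free modules, $C(G,W)\otimes_{RG}F_*\cong\Hom_R(\Hom_{RG}(F_*,RG),W)$. For every injective $R$-module $W$, it follows that $\Hom_R(H^n(G,RG),W)\cong H_n(G,C(G,W))$, which is zero by Theorem~\ref{T:Li}~(iii). Thus $H^n(G,RG)=0$.
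\end{proof}

\subsection{Groups with a separating subgroup}

Without a finiteness condition, \eqref{close} is no longer available. Instead, we use the cosets of a subgroup as walls which a hole cannot cross. Let $S\leq G$ be a subgroup with $\hd_RS=\cd_RS=n-1$, equipped with the metric induced from $G$. For $g\in G$, put $Y_g=\varphi(gS)$. The next lemma is a uniform version of coarse Jordan separation (compare \cite{KK}).

\begin{lemma}\label{L:wall}
There is $s$ such that, for every $q\geq s$, there is $L$ with the following property. For each $g\in G$, there are two deep $q$-holes of $Y_g$ which meet $N_L(\varphi g)$ and lie in different $s$-holes of $Y_g$.
\end{lemma}

\begin{proof}
Let $P_*$ be a projective resolution of $R$ over $RS$ of length $n-1$, and let $W$ be a right $RS$-module with $H_{n-1}(S,W)\neq0$. The module $W$ embeds into $C(S,W)$, and $H_{n-1}(S,-)$ is left exact. So there is a non-zero cycle $z_0\in\widehat P_{n-1}$. As $P_{n-1}$ is projective, there is a homomorphism $\pi\colon P_{n-1}\to RS$ such that $\pi z_0\in C(S,W)$ is non-zero. After multiplying $\pi$ on the right by an element of $S$, we have $(\pi z_0)(e)\neq0$.

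Take chain maps $a\colon P_*\to B_*(S)$ and $b\colon B_*(S)\to P_*$ lifting the identity of $R$. Put $z=az_0$, and define $\xi\colon C_{n-1}(S,W)\to W$ by $\xi(c)=(\pi bc)(e)$. Since $P_n=0$, we have $\xi\circ\partial=0$ and $baz_0=z_0$, so that $\xi(z)\neq0$. On chains of any given size, $\xi$ depends only on the coefficients of finitely many tuples.

The maps $\varphi_g\colon S\to H$, $x\mapsto\varphi(gx)$, are coarse embeddings, uniformly in $g$. Choose $\psi_g\colon H\to S$ with $d(x,\varphi_g\psi_gx)=d(x,Y_g)$. For $F\in C(H,W)$ with $J(F)$ contained in some $N_D(Y_g)$, put $\Xi(F)=\xi(\psi_g\partial[F])$. The linear map $\Xi$ vanishes on constant functions. It also vanishes if $F$ is supported in some $N_D(Y_g)$, because then $\psi_g\partial[F]=\partial\psi_g[F]$. Moreover, for each $q$ there is $L$, independent of $g$, such that
\begin{equation}\label{local}
\Xi(F)=0\quad\text{whenever }J(F)\subseteq N_{q+1}(Y_g)\text{ and }F=0\text{ on }N_L(\varphi g).
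\end{equation}
Indeed, in this case the size of $\psi_g\partial[F]$ is bounded in terms of $q$, and its vertices are far from $e$ if $L$ is large.

Let $s=\kappa(\lambda\size z)$. Lemma~\ref{L:duality}~(d) provides $F$ with $J(F)\subseteq N_s(Y_g)$ and $\varphi_gz-\partial[F]=\partial\eta\varphi_gz$. Using \eqref{prism}, we get $\Xi(F)=\xi(\psi_g\varphi_gz)=\xi(z)\neq0$.

Now let $q\geq s$, and suppose that all deep $q$-holes of $Y_g$ meeting $N_L(\varphi g)$ lie in one $s$-hole of $Y_g$, or that there are none. Subtracting a constant, we may assume that $F$ vanishes on all of them. Let $F'$ equal $F$ on those $q$-holes of $Y_g$ which miss $N_L(\varphi g)$, and zero elsewhere. Then $F-F'$ is supported in the union of $N_q(Y_g)$ and finitely many shallow holes of $Y_g$. Hence $\Xi(F)=\Xi(F')$, which is zero by \eqref{local}. This is a contradiction.
\end{proof}

\begin{theorem}\label{T:sub}
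Let $H$ be an $n$-dimensional Poincar\'e duality group over $R$, $n\geq2$, and let $\varphi\colon G\to H$ be a coarse embedding which is not a coarse equivalence. If $G$ is finitely generated and has a subgroup $S$ with $\hd_RS=\cd_RS=n-1$, then $H^n(G,RG)=0$.
\end{theorem}

\begin{proof}
We verify condition (d) of Proposition~\ref{P:crit}. Let $s$ be as in Lemma~\ref{L:wall}, fix $r\geq s$, and take $r_1$ and $t$ from Proposition~\ref{P:key}.

Choose $m$ such that $d(g,g')>m$ implies $d(\varphi g,\varphi g')>s+t$. Every component of $G\setminus N_m(S)$ contains a point at distance $m+1$ from $S$, so these components fall into finitely many $S$-orbits. Hence there is $m'\geq m$ such that every component which leaves $N_{m'}(S)$ contains points arbitrarily far from $S$. By translation, the same holds for every coset $gS$. Put $q=\lambda m'+r_1+s$. Take $L\geq r_1+1$ as in Lemma~\ref{L:wall}, and then $d\geq r_1$ as in Proposition~\ref{P:key}.

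Suppose that a shallow $r$-hole $U$ contains a point $p$ of depth greater than $d$. Let $o=\psi(p)$, and let $f'$ be given by Proposition~\ref{P:key}. On a geodesic from $\varphi o$ to $p$, the point at distance $j$ from $\varphi o$ has depth $j$. So the $r_1$-hole containing $p$ meets $N_L(\varphi o)$. By (1), (2) and (3),
\begin{equation}\label{one}
f'=1\quad\text{on }N_L(\varphi o).
\end{equation}

Since $r\geq s$ and $Y_o\subseteq Y$, the set $U$ lies in a single $s$-hole of $Y_o$. By Lemma~\ref{L:wall}, there is a deep $q$-hole $V$ of $Y_o$ which meets $N_L(\varphi o)$ and lies in an $s$-hole $V_0$ of $Y_o$ disjoint from $U$. We show that $f'=0$ on $V$, contradicting \eqref{one}.

Let $x\in V\cap N_{r_1}(Y)$, say $d(x,\varphi g)\leq r_1$. By the choice of $q$, we have $\varphi g\in V_0$ and $d(g,oS)>m'$. So the component $T$ of $G\setminus N_m(oS)$ containing $g$ has points arbitrarily far from $oS$. The set $N_t(\varphi T)$ is connected and misses $N_s(Y_o)$, so it lies in $V_0$. Arbitrarily large balls centred in $\varphi T$ lie in $V_0$ as well. Thus $T$ is $t$-free for $1_U$. By (4), $f'$ vanishes at $x$ and at all neighbours of $x$.

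Together with (2), this shows that $f'$ has no jumps in $V$, so it is constant on $V$. If $V$ meets $N_{r_1}(Y)$, we have just seen that the constant is $0$. Otherwise $V$ contains arbitrarily large balls which miss $Y$, and the constant is $0$ because $f'$ is shallow.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{C:main}
Let $H$ be an $n$-dimensional Poincar\'e duality group over $R$, $n\geq2$, and let $\varphi\colon G\to H$ be a coarse embedding which is not a coarse equivalence. Assume that $\hd_RG<\infty$ and that one of the following holds:
\begin{enumerate}
\item[(i)] $G$ is of type $FP_{n-1}$ over $R$;
\item[(ii)] $G$ is finitely generated and has a subgroup $S$ with $\cd_RS=\hd_RS=\hd_RG$.
\end{enumerate}
Then $\cd_RG<n$. In case (i), $G$ is of type $FP$ over $R$.
\end{corollary}

\begin{proof}
In case (i), combine Theorem~\ref{T:FP} and Proposition~\ref{P:crit}. In case (ii), recall that $\hd_RG\leq n-1$ by Theorem~\ref{T:Li}~(iii). If $\hd_RG\leq n-2$, then $\cd_RG\leq n-1$ by \cite[Theorem~4.6]{Bie}. If $\hd_RG=n-1$, combine Theorem~\ref{T:sub} and Proposition~\ref{P:crit}.
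\end{proof}

The following known embedding (compare \cite{HMT}) shows that, for $n=3$ and $R=\Z$, the hypothesis $FP_{n-1}$ in Theorem~\ref{T:FP} cannot be replaced by $FP_{n-2}$. For $n=2$, this follows from Theorem~\ref{T:counter}.

\begin{example}\label{E:Sol}
Let $H=\Z^2\rtimes_M\Z$ with $M=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $v=(1,0)$. Write the elements of the lamplighter group $(\Z/2)\wr\Z$ as pairs $(A,k)$ with $A\subseteq\Z$ finite, and put $\varphi(A,k)=(\sum_{i\in A}M^iv,\,k)$. This map is Lipschitz. The eigenvalues of $M$ are $\mu^{\pm1}$ with $\mu>2$. Looking at the two eigendirections, we see that a bound on a finite sum $\sum_i\delta_iM^iv$ with $\delta_i\in\{0,\pm1\}$ confines the indices with $\delta_i\neq0$ to a bounded interval. Hence $\varphi$ is a coarse embedding. The lamplighter group is finitely generated but not of type $FP_2$.
\end{example}

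For $n=2$, Corollary~\ref{C:main} covers all finitely generated groups. In higher dimensions, the following remains open.

\begin{question}\label{Q:fg}
Let $n\geq3$. Does Corollary~\ref{C:main} hold for every finitely generated group $G$ with $\hd_RG<\infty$?
\end{question}

A counterexample would have $\hd_RG=n-1$. By Corollary~\ref{C:main}, each of its subgroups of homological dimension $n-1$ would have cohomological dimension $n$, and none of them could be of type $FP_{n-1}$.

\end{document}
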